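\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eb}{\mathbf{e}}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\projdim}{proj\,dim}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[Determinantal criteria for Bourbaki sequences]{An elementary proof of the determinantal criteria for Bourbaki sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herzog, Kumashiro and Stamate gave two criteria, in terms of ideals of minors, for a homomorphism of modules over a Noetherian normal domain to yield a Bourbaki sequence. We derive both from a single statement, whose proof consists of diagonalizing a matrix and comparing coordinates. No homological algebra is needed, and the hypothesis of finite projective dimension disappears. We also correct the size of the minors in the second criterion. As an application, we answer their question on multigraded Bourbaki sequences of Koszul cycles.
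\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aim of this note is to give a short and elementary proof of the main theorem of Herzog, Kumashiro and Stamate \cite{HKS}. Let $M$ be a finitely generated module over a commutative Noetherian ring $R$. An exact sequence
\[
0\to L\to M\to N\to 0
\]
is called a {\it Bourbaki sequence} if $L$ is free and $N$ is isomorphic to an ideal. Bourbaki showed that such a sequence can be found whenever $M$ is torsionfree and $R$ is a normal domain \cite[Chapter VII, \S4, no.~9, Theorem 6]{B}. In explicit computations one usually starts from a candidate for $L$, and one is led to the following problem, cf.\ \cite[Problem 1.1]{HKS}.

\begin{Problem}\label{problem}
Given a homomorphism $\varphi\colon R^s\to M$, decide by means of a matrix whether $\varphi$ is the first map of a Bourbaki sequence.
\end{Problem}

The answer given in \cite{HKS} consists of two criteria, which we prove in the following form.

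\begin{Theorem}[{cf.\ \cite[Theorem 1.2]{HKS}}]\label{main}
Let $R$ be a Noetherian normal domain, and let $\varphi\colon R^{r-1}\to M$ be a homomorphism to a finitely generated torsionfree module of rank $r>1$. Consider the sequence
\begin{equation}\label{seq}
0\to R^{r-1}\xrightarrow{\varphi}M\to\Coker(\varphi)\to0.
\end{equation}
\begin{enumerate}[{\rm (a)}]
\item Let $0\to M\xrightarrow{\iota}F\to X\to0$ be exact, with $F$ free of finite rank and $X$ torsionfree. Then \eqref{seq} is a Bourbaki sequence if and only if $\height(I_{r-1}(\iota\circ\varphi))\geq2$.
\item Let $\varphi$ be injective, and let $R^{\beta_1}\xrightarrow{\psi}R^{\beta_0}\to\Coker(\varphi)\to0$ be exact. Then \eqref{seq} is a Bourbaki sequence if and only if $\height(I_{\beta_0-1}(\psi))\geq2$.
\end{enumerate}
\end{Theorem}

This differs from the statement in \cite{HKS} in two respects. (We refer throughout to the arXiv version.) First, we assume neither $\dim R\geq2$ nor, in (b), $\projdim M<\infty$. The reflexivity of $M$, assumed there in (a), serves only to provide the map $\iota$. Second, part (b) is printed there with minors of size $\beta_0-r+1$ instead of $\beta_0-1$. The sizes agree for $r=2$. For each $r\geq3$ the printed condition is necessary but not sufficient, so this correction is unavoidable; see Remark~\ref{index} and Example~\ref{example}.

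In \cite[Section 4]{HKS} the two criteria are proved separately, by estimating the depth of a cokernel at every nonzero prime. The proofs use a lemma on torsionfree and reflexive modules, the Auslander--Buchsbaum formula, and criteria for torsionfreeness and local freeness from \cite[Section 1.4]{BH}. For (b) they also use a mapping cone, and this is where finite projective dimension enters. Here none of these tools is needed, and no prime of height greater than one is examined. The point is that a torsion element of $M/L$ is represented by a combination of the basis of $L$ with fractional coefficients, so it suffices to see that these coefficients lie in $R$. Moreover, (a) and (b) become two instances of the same statement.

The ingredients are classical. Testing a quotient by a free submodule at the primes of height one goes back to Bourbaki \cite[Chapter VII, \S4, no.~9, Lemma 7]{B}, and is also done in \cite{HKS}. Kumashiro \cite[Lemma 2.2]{Ku} proves a test of this kind for a submodule of rank one, by the depth lemma and without assuming finite projective dimension. Our comparison of coordinates is the free case of the fact that a reflexive module is the intersection of its localizations in height one \cite[Chapter VII, \S4, no.~2]{B}. Our contribution is to show that this and the diagonal form of a matrix already give the whole theorem. For a recent use of part (a), see Dimca and Sticlaru \cite[Theorem 3.3]{DS}.

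The note is arranged as follows. Section~\ref{prelim} recalls the two textbook facts on which the proof rests. Section~\ref{criteria} contains the proof of Theorem~\ref{main}. In Section~\ref{koszul}, which is not needed for that proof, we answer \cite[Question 5.7]{HKS}.

We use the following conventions. A normal domain $R$ is always Noetherian, and $Q$ denotes its field of fractions. Ranks of modules and matrices are taken over $Q$. A map $\psi$ of finitely generated free modules is identified with a matrix, and $I_t(\psi)$ is the ideal of its $t$-minors, with $I_0(\psi)=R$. The unit ideal has infinite height.

\section{Preliminaries}\label{prelim}

Normality is used only through the first fact below. In \cite{HKS} the same information enters in the form of Serre's conditions $(R_1)$ and $(S_2)$.

\begin{Fact}[{\cite[Theorems 11.2 and 11.5]{Mat}}]\label{normal}
If $R$ is a normal domain, then $R_\pp$ is a discrete valuation ring for each prime $\pp$ of height one, and $R$ is the intersection of these rings in $Q$.
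\end{Fact}

The second is the easiest case of the Smith normal form.

\begin{Fact}\label{smith}
Over a discrete valuation ring, elementary row and column operations bring any matrix into (rectangular) diagonal form.
\end{Fact}

Indeed, an entry of least valuation divides all the others. Move it to the upper left corner, clear its row and column, and repeat with the remaining block. Elementary operations change neither the ideals of minors nor the isomorphism class of the cokernel.

\section{Determinantal characterization of Bourbaki sequences}\label{criteria}

In this section we determine when the quotient of a torsionfree module by a free submodule is again torsionfree. Both parts of Theorem~\ref{main} will follow.

\begin{Theorem}\label{key}
Let $R$ be a normal domain, $M$ a torsionfree $R$-module and $L\subseteq M$ a free submodule of finite rank. Let
\[
R^{\beta_1}\xrightarrow{\psi}R^{\beta_0}\to N\to0
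\]
be a presentation of $N=M/L$, and put $t=\rank\psi=\beta_0-\rank N$. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $N$ is torsionfree;
\item $\height(I_t(\psi))\geq2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\pp$ be a prime of height one. By Facts~\ref{normal} and~\ref{smith}, $\psi$ has a diagonal form over $R_\pp$, say with nonzero entries $d_1,\dots,d_t$. Thus
\[
I_t(\psi)R_\pp=(d_1\cdots d_t)
\quad\text{and}\quad
N_\pp\cong R_\pp^{\beta_0-t}\oplus\bigoplus_{j=1}^tR_\pp/(d_j).
\]
Hence $I_t(\psi)\not\subseteq\pp$ if and only if all $d_j$ are units, if and only if $N_\pp$ is torsionfree. As $I_t(\psi)\neq0$, condition (ii) says exactly that $N_\pp$ is torsionfree for every $\pp$ of height one. In particular, (i) implies (ii).

Conversely, assume (ii), and let $m\in M$ represent a torsion element of $N$. Let $u_1,\dots,u_s$ be a basis of $L$. Since $M$ is torsionfree, it is contained in the vector space $Q\otimes_RM$, and there
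\[
m=c_1u_1+\dots+c_su_s
\]
with unique $c_j\in Q$. For every $\pp$ of height one, $M_\pp/L_\pp$ is torsionfree, so $m\in L_\pp$; that is, all $c_j$ lie in $R_\pp$. By Fact~\ref{normal} they lie in $R$, and so $m\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\varphi$ is injective. In (b) this is a hypothesis, and in (a) it follows from either condition, since a nonzero $(r-1)$-minor makes the columns of $\iota\circ\varphi$ linearly independent. Then $L=\Image\varphi$ is free and $M/L$ has rank one. A finitely generated torsionfree module of rank one embeds in $Q$, and hence in $R$ after clearing denominators. So \eqref{seq} is a Bourbaki sequence if and only if $M/L$ is torsionfree.

(a) Regard $M$ as a submodule of $F$. Since $F/M$ is torsionfree, every torsion element of $F/L$ lies in $M/L$. Thus $M/L$ is torsionfree if and only if $F/L$ is. Apply Theorem~\ref{key} to $L\subseteq F$ and the presentation matrix $\iota\circ\varphi$ of $F/L$, which has rank $r-1$.

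(b) Apply Theorem~\ref{key} to $L\subseteq M$ and the matrix $\psi$, which has rank $\beta_0-1$.
\end{proof}

\begin{Remark}
The argument also covers the two more general results from which the criteria are deduced in \cite{HKS}. For a map $\varphi\colon R^s\to M$ with $s$ arbitrary, the proof of (a) shows that $\varphi$ is injective with torsionfree cokernel if and only if $\height(I_s(\iota\circ\varphi))\geq2$. This is \cite[Theorem 4.2]{HKS}. Part (a) of \cite[Theorem 4.5]{HKS} is the implication (i)$\Rightarrow$(ii) of Theorem~\ref{key} with $L=0$, and part (b) is a special case of (ii)$\Rightarrow$(i).
\end{Remark}

It remains to justify the change in the size of the minors.

\begin{Remark}\label{index}
In \cite[Theorem 4.5]{HKS} the minors have size $\beta_0-s$, where the letter $s$ denotes both the rank of $N$ and the rank of the free submodule. The proof given there uses $s=\rank N$, which equals $1$ for a Bourbaki sequence, whereas \cite[Corollary 4.6 and Theorem 1.2(b)]{HKS} substitute $s=r-1$. Laplace expansion gives $I_{\beta_0-1}(\psi)\subseteq I_{\beta_0-r+1}(\psi)$, where $I_t(\psi)=R$ for $t\leq0$. So the necessity of the printed condition follows from Theorem~\ref{main}(b). Its sufficiency fails for every $r\geq3$, as the next example shows.
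\end{Remark}

\begin{Example}\label{example}
Let $R=K[x,y]$ with $K$ a field, let $\mm=(x,y)$, and let $r\geq3$. The ideal $J=(x,y)^{r-2}$ has $r-1$ monomial generators, and its relations are generated by the vectors $y\eb_j-x\eb_{j+1}$ with $1\leq j\leq r-2$. The module $M=R^{r-1}\oplus J$ is torsionfree of rank $r$ and has projective dimension one. The map
\[
\varphi(a_1,\dots,a_{r-1})=(xa_1,a_2,\dots,a_{r-1},0)
\]
is injective, and $\Coker(\varphi)\cong R/(x)\oplus J$. The resulting presentation $\psi$ has $\beta_0=r$, so $I_{\beta_0-r+1}(\psi)=I_1(\psi)=\mm$ has height two. Nevertheless $\Coker(\varphi)$ has torsion.
\end{Example}

\section{Multigraded Bourbaki sequences of Koszul cycles}\label{koszul}

Let $S=K[x_1,\dots,x_n]$ with $K$ a field, and let $(K_\bullet,\partial)$ be the Koszul complex on the variables. We write $\eb_1,\dots,\eb_n$ for the basis of $K_1$, and give both $x_k$ and $\eb_k$ the $k$th unit vector of $\ZZ^n$ as multidegree. The complex becomes exact over the field of fractions, so its cycles in homological degree $q\geq0$ have rank $\binom{n-1}{q}$. In particular, $Z_i=\Image\partial_i\subseteq K_{i-1}$ has rank $\binom{n-1}{i-1}$.

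Call a Bourbaki sequence of $Z_i$ {\it multigraded} if its free submodule has a basis of $\ZZ^n$-homogeneous elements. This includes the sequences considered in \cite{HKS}, whose bases are images of standard basis elements of $K_i$. Such sequences exist for $i=n-1$ and $i=n-2$ by \cite[Propositions 5.2 and 5.3]{HKS}, and \cite[Question 5.7]{HKS} asks whether they never exist for $2\leq i\leq n-3$. We settle this by the double counting in the proof of \cite[Theorem 5.4]{HKS}. The additional observation is that the elements $w_j$ below are cycles, which improves the bound $\binom{n-1}{i-2}$ used there to $\binom{n-2}{i-2}$.

\begin{Theorem}
If $2\leq i\leq n-3$, then $Z_i$ has no multigraded Bourbaki sequence.
\end{Theorem}

\begin{proof}
Put $r=\binom{n-1}{i-1}$, and suppose that $z_1,\dots,z_{r-1}$ is a homogeneous basis of the free submodule in such a sequence. Say that $z_j$ {\it involves} $k$ if the $k$th entry of its multidegree is positive. Since $Z_i$ is a multigraded image of $K_i$, each $z_j$ involves at least $i$ indices.

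Fix $k$, and let a bar denote reduction modulo $x_k$. As $K_{i-1}/Z_i\cong Z_{i-1}$ is torsionfree, Theorem~\ref{main}(a) shows that some $(r-1)$-minor of the matrix $(z_1,\dots,z_{r-1})$ is not divisible by $x_k$. So the elements $\overline{z}_j\in\overline{K}_{i-1}$ are linearly independent over $S/(x_k)$. If $z_j$ involves $k$, then each of its terms contains $x_k$ or $\eb_k$. Hence $\overline{z}_j=\eb_k\wedge w_j$, where $w_j$ has homological degree $i-2$ in the Koszul complex on the other $n-1$ variables. From $0=\partial\overline{z}_j=-\eb_k\wedge\partial w_j$ we see that $w_j$ is a cycle. The $(i-2)$-cycles of that complex have rank $\binom{n-2}{i-2}$, so at most $\binom{n-2}{i-2}$ of the $z_j$ involve $k$.

Summing over $k$ gives $i(r-1)\leq n\binom{n-2}{i-2}$. On the other hand,
\[
ir=(n-1)\binom{n-2}{i-2}+\binom{n-1}{i-1}=n\binom{n-2}{i-2}+\binom{n-2}{i-1}.
\]
Therefore $\binom{n-2}{i-1}\leq i$. But $1\leq i-1\leq n-4$ implies $\binom{n-2}{i-1}\geq n-2>i$, a contradiction.
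\end{proof}

\end{document}
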